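\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\homeo}{\mathrm{Homeo}}
\newcommand{\inte}{\mathrm{Int}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}[coro]{Proposition}
\newtheorem{lemm}[coro]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[coro]{Definition}

\title{Unlinked sets of fixed points: a proof by grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Béguin, Crovisier and Le Roux proved that a surface homeomorphism is isotopic
to the identity relative to a closed set $F$ as soon as this holds relative to
all finite subsets of a dense part of $F$. We give a short proof, valid on every
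connected surface without boundary. Instead of bringing curves back into place,
we only move the image of each curve of a grid off the parallel curves. At each
scale this takes finitely many elementary moves, all supported away from $F$.
\end{abstract}

\renewcommand{\abstractname}{Résumé}
\begin{abstract}
Béguin, Crovisier et Le Roux ont montré qu'un homéomorphisme de surface est
isotope à l'identité relativement à un fermé $F$ dès qu'il l'est relativement à
toutes les parties finies d'une partie dense de $F$. Nous en donnons une preuve
courte. Elle consiste à écarter l'image de chaque courbe d'un quadrillage des
courbes parallèles, ce qui ne demande, à chaque échelle, qu'un nombre fini de
mouvements à support disjoint de $F$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main result}

Let $S$ be a connected surface without boundary. It may be non-compact or
non-orientable. The group $\homeo(S)$ is a topological group for the
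compact-open topology, and its paths are called \emph{isotopies}. For a closed
set $F\subset S$, write $\homeo(S,F)$ for the pointwise stabilizer of $F$.
Following~\cite{BCL}, call $F$ \emph{unlinked} for $f$ when some path in
$\homeo(S,F)$ joins the identity to $f$. The purpose of this paper is to give a
new proof of the main theorem of~\cite{BCL}.

\begin{theo}[Béguin, Crovisier, Le Roux]\label{t.main}
Let $f\in\homeo(S,F)$ and let $F_0$ be a dense subset of $F$. If all the finite
subsets of $F_0$ are unlinked for $f$, then so is $F$.
\end{theo}

The argument uses only homotopies, and gives some information on supports.

\begin{theo}\label{t.precise}
Let $F\subset S$ be a closed set with at least four points, $F_0$ a dense subset
of $F$, and $f\in\homeo(S,F)$. Suppose that for every finite set $E\subset F_0$
the map $f:S\setminus E\to S\setminus E$ is homotopic to the identity. Then
there is an isotopy $(f_t)_{t\in[0,1]}$ in $\homeo(S,F)$ from the identity to
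$f$. It can be chosen so that, for $t<1$, the support of $f_t$ is a compact
subset of $S\setminus F$.
\end{theo}

Theorem~\ref{t.main} follows. Indeed, if $F$ is finite then $F_0=F$ and there is
nothing to prove. Otherwise Theorem~\ref{t.precise} applies, since an isotopy
that fixes $E$ restricts to a homotopy on $S\setminus E$. For the same reason,
Theorem~\ref{t.precise} contains the equivalence of the properties (S1), (S2),
(S3) of~\cite{BCL} whenever $F$ has at least four points. For smaller sets that
equivalence belongs to Epstein's classical theory~\cite{epstein}, and we do not
discuss it.

\subsection{Maximal unlinked sets and earlier work}

Theorem~\ref{t.main} is mostly used through the following consequence, which
supplies the starting point for Le Calvez's construction of transverse
foliations~\cite{lecalvez}. Both the statement and its derivation are
from~\cite{BCL}.

\begin{coro}
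Every closed unlinked set for $f$ lies in a maximal one.
\end{coro}

\begin{proof}
By Theorem~\ref{t.main}, the closure of the union of a non-empty chain of closed
unlinked sets is unlinked. Hence Zorn's lemma applies.
\end{proof}

Jaulent~\cite{jaulent} had earlier obtained a version of this corollary in which
the isotopy is defined only on the complement of the closed set. An analogue of
Theorem~\ref{t.main} for a sequence of points in a disc appears in Fabel's
work~\cite{fabel}.

The only proof of the general theorem that we know of is the original one. It
first builds a homotopy on $S\setminus F$, using the Brown--Kister theorem, and
makes it continuous at $F$ by a selection argument. It then straightens an
arbitrary arc relative to $F$, by concatenating infinitely many isotopies in a
suitable order. Finally it repeats this for a dense sequence of arcs.

We keep the idea of the last step, which is to let finer and finer dissections
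of the surface force convergence to the identity. The other steps disappear: we
construct no homotopy on $S\setminus F$ and we straighten no arc. No result
of~\cite{BCL} is used, nor is the theorem that homotopic homeomorphisms are
isotopic.

Our tools are classical. Removing bigons is the method of
Epstein~\cite{epstein}, and doing so without creating new intersections is also
important in~\cite{BCL}. The study of a minimal bigon in a system of curves goes
back to Steinitz; for surfaces see Hass and Scott~\cite{hass-scott} and de Graaf
and Schrijver~\cite{degraaf-schrijver}. Square tilings dual to systems of curves
come from Thurston~\cite{thurston}; for their use in infinite type, after
Hooper, see Morales and Valdez~\cite{morales-valdez}.

\subsection{Strategy for Theorem~\ref{t.precise}}

A closed curve $\alpha$ may meet $F$ in a Cantor set, near which $f(\alpha)$ may
cross $\alpha$ in a very complicated way. This is what makes it hard to bring
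$f(\alpha)$ back onto $\alpha$. But let $\beta$ be a closed curve
\emph{disjoint} from $\alpha$. Since $f$ fixes $F$, the set
$f(\alpha)\cap\beta$ is a compact subset of $S\setminus F$, and a small
perturbation makes it finite. There are then only finitely many bigons between
$f(\alpha)$ and $\beta$. If the two curves meet and each of these bigons
contains a point of $F_0$, then finitely many points already prevent us from
pulling the curves apart, which contradicts the hypothesis. So some bigon can be
removed without touching $F$.

We apply this observation to the curves of a grid. When the grid has neither
bigons nor triangles, a minimal bigon can be removed in such a way that the
image of only one curve changes and disjoint curves remain disjoint. Thus what
has been achieved at one scale is never undone at a finer scale. The image of
each curve is trapped between closer and closer parallel curves, and the
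homeomorphism converges to the identity.

\subsection{Organization of the paper}

The grid is built in Section~\ref{s.grid}. Section~\ref{s.two} makes the above
observation precise, and Section~\ref{s.many} applies it to finitely many curves
at once. We pass to the limit in Section~\ref{s.end}. The appendix recalls three
standard facts about curves, with proofs that cover non-compact and
non-orientable surfaces.

\section{Building a grid}\label{s.grid}

\subsection{Setting}

Assume the hypotheses of Theorem~\ref{t.precise}. Passing to a dense subset, we
may suppose that $F_0$ is countable. Choose a set $E_0\subset F_0$ of four
points and let $M=S\setminus E_0$. Until the last step of the proof we work in
$M$, and we write $f$, $F$, $F_0$ for $f|_M$, $F\cap M$, $F_0\cap M$.

The fundamental group of $M$ is free and non-abelian. We fix a complete
hyperbolic metric on $M$, with universal cover $\pi:\bbH^2\to M$. A simple
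closed curve is \emph{essential} if it bounds neither a disc nor a
once-punctured disc. Two curves are \emph{transverse} if they have finitely many
common points and cross at each of them. A \emph{bigon} between two curves is an
embedded closed disc whose boundary consists of an arc of each. These closed
arcs are its \emph{sides}, and their endpoints are its \emph{corners}.
\emph{Triangles} are defined likewise.

\subsection{Tiling the surface by squares}

\begin{prop}\label{p.tiling}
There is a locally finite family $\cC$ of simple closed curves in $M$, pairwise
transverse and without triple points, each of whose complementary faces is a
quadrilateral, a hexagon, or a once-punctured disc with two sides.
\end{prop}

\begin{proof}
We first cut $M$ into a tree of blocks. The root is a twice-punctured closed
disc $\Delta$ around two points of $E_0$. Exhaust $M\setminus\inte(\Delta)$ by
compact connected subsurfaces containing $\partial\Delta$, each in the interior
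of the next, whose complementary components have non-compact closure and a
single boundary circle. (To get these two properties, fill in the relatively
compact components, and add bands joining distinct boundary circles of the same
component.) The boundary circles are separating, and cut
$M\setminus\inte(\Delta)$ into compact pieces with at least two boundary
circles. By the classification of compact surfaces, each piece which is not an
annulus can be cut along separating circles into pairs of pants, Möbius bands
and one-holed tori. A maximal chain of annuli is absorbed into a neighbouring
block if it is finite, and is a once-punctured disc if it is infinite.

So every block other than $\Delta$ is a pair of pants, a Möbius band, a
one-holed torus or a once-punctured disc. Call its boundary circle facing
$\Delta$ the \emph{entrance}. Pairs of pants also have two \emph{exits}. The
block adjacent to $\Delta$ is a pair of pants, because $M$ has two more
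punctures.

Mark two points on each cutting circle, and join the marked points by the
following arcs.
\begin{itemize}
\item In $\Delta$, take an arc separating the two punctures. The faces are two
punctured discs with two sides.
\item In a pair of pants, take an arc $w$ from the entrance to itself which
separates the exits, and two disjoint parallel arcs from one exit to the other,
each crossing $w$ once (Figure~\ref{f.pants}). Each exit then borders one
quadrilateral and one hexagon.
\item View a one-holed torus as a pair of pants whose exits are glued along an
additional cutting circle, and take the same arcs, in such a way that each of
the two parallel arcs closes up.
\item In a Möbius band, take a non-separating arc. The face is a quadrilateral.
\item In a once-punctured disc, which is attached to an exit, take an arc that
leaves the puncture on the side facing the quadrilateral. Then erase this exit.
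The quadrilateral becomes a punctured disc with two sides, and the hexagon
becomes a quadrilateral.
\end{itemize}
The two parallel arcs of a pair of pants, together with the arcs that start from
the entrances of the next two blocks, form a simple closed curve. So do the arc
in $\Delta$ and the arc $w$ of the adjacent block. Let $\cC$ consist of the
closed curves formed by the arcs and of the cutting circles that were not
erased.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0) ellipse (3 and 1.5);
\draw (-1.6,0) circle (0.5);
\draw (1.6,0) circle (0.5);
\draw[very thick] (0,-1.5)--(0,1.5);
\draw[very thick] (-1.2,0.3)--(1.2,0.3);
\draw[very thick] (-1.2,-0.3)--(1.2,-0.3);
\node at (0.28,1) {$w$};
\node at (-1.6,0) {\footnotesize exit};
\node at (1.6,0) {\footnotesize exit};
\node at (3.2,1.15) {\footnotesize entrance};
\node at (-0.55,0) {\footnotesize $4$};
\node at (0.55,0) {\footnotesize $4$};
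\node at (-0.9,-0.9) {\footnotesize $6$};
\node at (0.9,-0.9) {\footnotesize $6$};
\end{tikzpicture}
\caption{The arcs in a pair of pants, and the number of sides of each face.}
\label{f.pants}
\end{figure}

Choose a centre in each face, at the puncture if there is one, and join the
centres across each edge. This tiles $M$ by quadrilaterals, one around each
crossing of $\cC$, some of whose vertices are punctures. Identify each of them
with the square $[-\frac12,\frac12]^2$, so that the two branches of $\cC$ are
the coordinate axes and the sides are glued isometrically. We obtain a flat
metric on $M$ with cone points. At each vertex that belongs to $M$ the total
angle is $2\pi$ or $3\pi$.

\subsection{Leaves}

Let $c\in\cC$. In the squares crossed by $c$, let $d_c$ be the distance to $c$,
measured inside the square. For $0<s<\frac12$ the set $\{d_c\le s\}$ is a
compact annulus or Möbius band. We call its boundary components \emph{leaves
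with parameter $s$}. Leaves are two-sided simple closed geodesics of the flat
metric, and avoid the vertices. Distinct leaves are transverse, their crossings
are orthogonal, and no point lies on three of them. A \emph{line} is a lift of a
leaf, that is, a component of its preimage in $\bbH^2$.

\begin{lemm}\label{l.leaves}\leavevmode
\begin{enumerate}
\item Leaves are essential, and form no bigon and no triangle.
\item Two distinct lines meet at most once.
\item If two distinct leaves have lifts with the same endpoints at infinity,
then they are disjoint.
\end{enumerate}
\end{lemm}

\begin{proof}
All cone angles are at least $2\pi$. By the Gauss--Bonnet formula, a disc
bounded by segments of leaves, or of lines, therefore has at least four corners.
This excludes discs bounded by one leaf, bigons and triangles. It also gives the
second item, since two lines meeting twice would form a bigon. Every leaf is
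crossed by another one. If it bounded a once-punctured disc, an arc of the other
leaf would cut off a bigon from that disc. So leaves are essential, and each
line has two endpoints at infinity (Lemma~\ref{l.endpoints}).

Let $\ell,\ell'$ be lifts of distinct leaves $\alpha,\beta$, with the same
endpoints. If $\alpha$ meets $\beta$, some lift $\ell''$ of $\beta$ crosses
$\ell$ exactly once. By Lemma~\ref{l.endpoints} its endpoints are linked with
those of $\ell$. Then $\ell''$ and $\ell'$ are distinct and meet, which is
impossible since $\beta$ is simple.
\end{proof}

We shall compare the images of one family of leaves with a second family. Both
are chosen in general position with respect to $F$.

\begin{lemm}\label{l.generic}
There are two disjoint countable dense subsets of $(0,\frac12)$ such that the
corresponding families of leaves $\cA$ and $\cB$ satisfy:
\begin{enumerate}
\item[(G1)] no leaf of $\cA\cup\cB$ meets $F_0$;
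\item[(G2)] if a point $x\in F$ lies on a leaf of $\cA\cup\cB$, then $F_0$
accumulates at $x$ from both sides of this leaf;
\item[(G3)] $\alpha\cap\beta\cap F\subset\inte(F)$ for all $\alpha\in\cA$ and
$\beta\in\cB$.
\end{enumerate}
\end{lemm}

\begin{proof}
For each $c\in\cC$, consider $d_c$ on $F\cap\{d_c<\frac12\}$. Discard its values
on $F_0$ and its values at local extrema. Each value of the second kind is the
maximum or the minimum of $d_c$ on a member of a countable basis, so only
countably many parameters are discarded. The other leaves satisfy (G1), and also
(G2) because $F_0$ is dense in $F$.

Leaves with parameters $s$ and $s'$ can cross only at the points
$(\pm s,\pm s')$ and $(\pm s',\pm s)$ of the squares. Since
$F\setminus\inte(F)$ is closed and nowhere dense, the couples $(s,s')$ for which
one of these points lies in it form a meagre set. By Baire's theorem, a generic
couple of sequences $(s_i)$, $(s'_j)$ in $(0,\frac12)$ consists of two disjoint
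dense sequences, avoiding the discarded values, with no $(s_i,s'_j)$ in this
meagre set.
\end{proof}

\section{Separating two curves}\label{s.two}

Let $G$ be the set of those $g\in\homeo(M,F)$ whose restriction to
$M\setminus E$ is homotopic to the identity for every finite, possibly empty,
set $E\subset F_0$. By hypothesis $f\in G$. A \emph{move} from $g\in G$ is a
path $g_t=k_t\circ g$, $t\in[0,1]$, where $(k_t)$ is an isotopy starting at the
identity and supported in a compact subset of $M\setminus F$. Moves stay in $G$.

\subsection{Lifts and half-planes}

A \emph{half-plane} is the closure of one side of a line.

\begin{lemm}\label{l.lift}
Every $g\in G$ has a unique lift $\tilde g$ to $\bbH^2$ that commutes with the
deck transformations. This lift fixes $\pi^{-1}(F)$ pointwise. For every
half-plane $A$, the sets $A$ and $\tilde g(A)$ have the same arc at infinity.
\end{lemm}

\begin{proof}
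Lifting a homotopy from the identity to $g$ gives $\tilde g$. It is unique
because $\pi_1(M)$ has trivial centre.

Let $x\in F_0$. A homotopy from the identity to $g$ in $M\setminus\{x\}$ lifts
to the connected cover $\bbH^2\setminus\pi^{-1}(x)$. The lifted homotopy ends at
a lift of $g$ commuting with the deck transformations, hence at the restriction
of $\tilde g$. So if $D$ is a small disc around a point
$\tilde x\in\pi^{-1}(x)$, the curve $\tilde g(\partial D)$ still winds around
$\tilde x$. The only point of $\pi^{-1}(x)$ in $\tilde g(D)$ is
$\tilde g(\tilde x)$, so $\tilde g(\tilde x)=\tilde x$. By density, $\tilde g$
fixes $\pi^{-1}(F)$.

Since leaves are compact and $\tilde g$ commutes with the deck transformations,
$\tilde g$ moves the points of any given line by a bounded hyperbolic distance.
Thus $\tilde g(\partial A)$ and $\partial A$ have the same endpoints. A line
crossing $\partial A$ has a ray in $A$, which tends to an interior point of the
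arc at infinity of $A$. The image of this ray lies in $\tilde g(A)$ and tends to
the same point. Hence the two arcs coincide.
\end{proof}

Along a move, $\tilde g_t$ depends continuously on $t$, as one sees by lifting
$(k_t)$.

\begin{defi}
A \emph{pair} is a couple $(\alpha,\beta)\in\cA\times\cB$ with
$\alpha\cap\beta=\emptyset$. Any lift of $\alpha$ and any lift of $\beta$ bound
disjoint half-planes $A$ and $B$, and we say that $(A,B)$ \emph{lies over} the
pair. An element $g$ of $G$ \emph{separates} the pair if
$\tilde g(A)\cap B=\emptyset$ for all $(A,B)$ lying over it.
\end{defi}

If $g$ separates $(\alpha,\beta)$, then $g(\alpha)\cap\beta=\emptyset$. The
definition also asks that $g(\alpha)$ be on the correct side of $\beta$.

\begin{lemm}\label{l.persistence}
Let $(g_t)$ be a move, and $A,B$ half-planes such that
$\tilde g_t(\partial A)\cap\partial B=\emptyset$ for all $t$. Then
$\tilde g_t(A)\cap B$ is empty for all $t$ or for none. In particular, a
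separated pair $(\alpha,\beta)$ remains separated as long as $g_t(\alpha)$
avoids $\beta$.
\end{lemm}

\begin{proof}
Fix $p\in\partial A$ and $q\in\partial B$. The intersection is empty exactly
when $\tilde g_t(p)\notin B$ and $\tilde g_t^{-1}(q)\notin A$. These two points
move continuously, and never meet $\partial B$ and $\partial A$ respectively.
\end{proof}

\subsection{Existence of bigons that avoid $F$}

The next lemma is the passage from finite sets to $F$.

\begin{lemm}\label{l.key}
Let $g\in G$ and let $(\alpha,\beta)$ be a pair. If $g(\alpha)$ and $\beta$ are
transverse and not disjoint, then some bigon between them is disjoint from $F$.
\end{lemm}

\begin{proof}
There are finitely many crossings, hence finitely many bigons. Suppose that each
of them meets $F$.

We claim that each bigon $D$ has a point of $F_0$ in its interior. Take
$x\in D\cap F$. If $x\in\inte(D)$, the claim follows by density. Otherwise $x$
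lies on a side, and it is not a corner because
\[
g(\alpha)\cap\beta\cap F=\alpha\cap\beta\cap F=\emptyset .
\]
Property (G2) holds for $\beta$. It also holds for $g(\alpha)$, since $g$ is a
homeomorphism fixing $F$ pointwise. So $F_0$ accumulates at $x$ from both sides
of $\partial D$, which proves the claim.

Pick such a point in each bigon, and let $E\subset F_0$ be the resulting finite
set. By (G1), the curves $\alpha$, $g(\alpha)$ and $\beta$ lie in
$M\setminus E$, where they are two-sided and essential. In this surface
$g(\alpha)$ is homotopic to $\alpha$, which is disjoint from $\beta$. The bigon
criterion (Lemma~\ref{l.criterion}) gives a bigon between $g(\alpha)$ and
$\beta$ in $M\setminus E$. This contradicts the choice of $E$.
\end{proof}

\section{Separating finitely many curves}\label{s.many}

Fix finite families $\cA'\subset\cA$ and $\cB'\subset\cB$, and let $\cP$ be the
set of pairs in $\cA'\times\cB'$. A move $(g_t)$ is \emph{admissible} if each
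pair of $\cP$ that is separated by $g_0$ is separated by every $g_t$. A
concatenation of admissible moves is admissible. This section is devoted to the
following statement.

\begin{prop}\label{p.finite}
From every $g\in G$ there is an admissible move to a homeomorphism that
separates all the pairs of $\cP$.
\end{prop}

Given $g\in G$, we call the curves $g(\alpha)$, $\alpha\in\cA'$, \emph{red}, and
the curves of $\cB'$ \emph{blue}. In this section, ``curve'' means a red or blue
curve. By Lemma~\ref{l.leaves}, no curve lies in a disc, and \emph{no bigon or
triangle has all its sides of the same colour}. We say that $g$ is
\emph{generic} if the curves are pairwise transverse and without triple points.
We then write $n(g)$ for the number of crossings between red and blue curves. A
bigon is \emph{free} if it is disjoint from $F$.

\subsection{Pushing across a corridor}

\begin{defi}
Let $g$ be generic. A \emph{corridor} is a bigon or an embedded closed annulus
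$D\subset M\setminus F$, with a red side $a=D\cap g(\alpha)$ and a blue side
$b=D\cap\beta$, such that each of the other curves meets $D$ in a (possibly
empty) union of disjoint arcs running from $a$ to $b$. The sides of an annulus
are its boundary circles.
\end{defi}

\begin{lemm}\label{l.push}
Given such a corridor, there is a move $(g_t)$ from $g$, supported in a small
disc or annulus around $D$, which pushes $a$ across $D$ and slightly beyond $b$,
and has the following properties.
\begin{enumerate}
\item A red curve and a blue curve that are disjoint at $t=0$ remain disjoint
throughout, except for the two sides of $D$ when $D$ is an annulus.
\item The map $g_1$ is generic. Moreover $n(g_1)=n(g)-2$ if $D$ is a bigon, and
$n(g_1)=n(g)$ if $D$ is an annulus.
\end{enumerate}
\end{lemm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[black!8] plot[domain=-2:2,samples=40] (\x,{1.2-0.3*\x*\x}) -- cycle;
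\draw[blue,thick] (-3,0)--(3,0) node[right] {$\beta$};
\draw[red,thick] plot[domain=-2.55:2.55,samples=50] (\x,{1.2-0.3*\x*\x});
\draw[red,thick,dashed] (-2.3,-0.387)--(2.3,-0.387);
\draw[red] (-0.7,-0.8)--(-0.7,1.6);
\draw[red] (1,-0.8)--(1,1.6);
\draw[blue] (-1.7,-0.8)--(0.2,1.6);
\node at (0.3,0.5) {$D$};
\node[red] at (2.05,0.75) {$g(\alpha)$};
\node[red] at (0.15,-0.65) {$g_1(\alpha)$};
\end{tikzpicture}
\caption{The push follows the red arcs that cross the corridor.}
\label{f.push}
\end{figure}

\begin{proof}
The red arcs that run across $D$ are pairwise disjoint. Indeed, if two of them
met, follow the first from $a$ until it hits the second, and return to $a$ along
the second. This path would cut off a red triangle from $D$.

By the Schoenflies theorem, $D$ therefore has a compact neighbourhood
$N\simeq J\times[0,1]$, where $J$ is a segment or a circle, in which $g(\alpha)$
and $\beta$ are graphs of functions $J\to(0,1)$ and the other red curves are
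unions of vertical segments. We take $N$ so small that it avoids $F$ and all the
curves that avoid $D$. Slide points along the verticals, keeping $\partial N$
fixed, until $a$ has crossed $D$ and runs closely parallel to $b$ on the other
side (Figure~\ref{f.push}).

The other red curves do not change as sets. The moving curve stays in
$g(\alpha)\cup N$, and every blue curve other than $\beta$ that meets $N$
already crosses $a$. If $D$ is a bigon, $\beta$ also meets $a$. This gives the
first item. For each arc running across $D$, the crossing with $a$ is replaced
by exactly one crossing just beyond $b$. The only other change is that the two
corners disappear when $D$ is a bigon. This gives the second item.
\end{proof}

\subsection{Existence of corridors}

\begin{lemm}\label{l.bigon-corridor}
If $g$ is generic and there is a free bigon, then some bigon is a corridor.
\end{lemm}

\begin{proof}
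Among the finitely many free bigons, take one, $D$, which is minimal for
inclusion. It has a red side $a$ and a blue side $b$. Let $\gamma$ be any curve,
and $e$ the closure of a component of $\gamma\cap\inte(D)$. Since
$\gamma\not\subset D$, the set $e$ is an arc with distinct endpoints on
$\partial D$. Suppose that one side contains both endpoints. If this side is
part of $\gamma$, then $\gamma\subset D$. If it is not, then $e$ cuts off a
smaller free bigon. Both are impossible.

Hence $e$ joins an interior point of $a$ to an interior point of $b$. In
particular $\gamma$ is not one of the two simple curves that carry $a$ and $b$.
Since the curves are transverse and have no triple points, $D$ is a corridor.
\end{proof}

Once there are no free bigons, Lemma~\ref{l.key} shows that
$g(\alpha)\cap\beta=\emptyset$ for every pair of $\cP$. Parallel curves may
still be in the wrong order. Call \emph{inversion} of $g$ a couple $(A,B)$,
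lying over a pair of $\cP$, such that $\tilde g(A)\cap B\neq\emptyset$.

\begin{lemm}\label{l.annulus-corridor}
Suppose that $g$ is generic and that there is no free bigon. Then the number
$m(g)$ of inversions, counted up to deck transformations, is finite. If
$m(g)>0$, there is an inversion $(A,B)$ such that $\tilde g(A)\cap B$ is a lift
of an annular corridor.
\end{lemm}

\begin{proof}
Let $(A,B)$ be an inversion. The sets $\tilde g(A)$ and $B$ meet and have
disjoint boundaries, so either they are nested or they cover $\bbH^2$. By
Lemma~\ref{l.lift} their arcs at infinity are those of $A$ and $B$, whose
interiors are disjoint. So they are not nested. It follows that the two arcs are
complementary, that $\partial A$ and $\partial B$ have the same endpoints, and
that
\[
\Sigma=\tilde g(A)\cap B
\]
is the strip between $\tilde g(\partial A)$ and $\partial B$. A leaf has only
finitely many lifts with given endpoints (Lemma~\ref{l.endpoints}). Hence $m(g)$
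is finite, and if $m(g)>0$ we may choose the inversion so that $\Sigma$ is
minimal for inclusion. Let $(\alpha,\beta)$ be the pair under it.

No lift of a curve is contained in $\inte(\Sigma)$. Indeed, such a lift would
have the same two endpoints as $\partial A$ and $\partial B$. If blue, it bounds
a half-plane $B'\subset B$. If red, it bounds $\tilde g(A')$ for a half-plane
$A'\subset A$. By the third item of Lemma~\ref{l.leaves}, the couple $(A,B')$ or
$(A',B)$ lies over a pair of $\cP$. It is an inversion with a smaller strip, a
contradiction.

In particular $\inte(\Sigma)$ is a component of the complement of
$\pi^{-1}(g(\alpha)\cup\beta)$. The curves $g(\alpha)$ and $\beta$ are disjoint
and two-sided, so $\Sigma$ and its two boundary lines have the same stabilizer.
Thus $D=\pi(\Sigma)$ is an embedded closed annulus bounded by $g(\alpha)$ and
$\beta$. It avoids $F$: a point of $\Sigma\cap\pi^{-1}(F)$ would be fixed by
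$\tilde g$, and would therefore belong to $A\cap B$. No curve is contained in
$\inte(D)$. Finally, an arc of a curve that entered and left $D$ through the
same side would cut off a free bigon. So $D$ is a corridor.
\end{proof}

\subsection{Construction of the move}

\begin{proof}[Proof of Proposition~\ref{p.finite}]
We first make $g$ generic. For $\alpha\in\cA'$ and $\beta\in\cB'$, the set
$g(\alpha)\cap\beta\cap F=\alpha\cap\beta\cap F$ is finite and lies in
$\inte(F)$, by (G3). Near these points $g$ is the identity, so they are isolated
crossings of two curves. The remaining intersections of red and blue curves form
a compact subset of $M\setminus F$. Lemma~\ref{l.general-position}, with
$U=M\setminus F$, gives an arbitrarily small move to a generic map. A small
enough move is admissible, by Lemma~\ref{l.persistence}.

Among the generic maps that can be reached from $g$ by an admissible move,
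consider those for which $n$ is minimal. They have no free bigon. Otherwise
Lemmas~\ref{l.bigon-corridor} and~\ref{l.push} would give a move that lowers
$n$, and this move is admissible by Lemma~\ref{l.persistence}. Among these maps,
choose $h$ with $m(h)$ minimal.

Suppose that $m(h)>0$, and push across the annular corridor $D$ given by
Lemma~\ref{l.annulus-corridor}. This move is admissible, because the only pair
whose curves come to meet was not separated by $h$. It does not change $n$. Now
let $(A,B)$ lie over a pair of $\cP$. If $\tilde h(\partial A)$ and $\partial B$
are not the two sides of a lift of $D$, they remain disjoint during the lifted
move, so $(A,B)$ is an inversion at the end if and only if it was one at the
start (Lemma~\ref{l.persistence}). If they are, then $(A,B)$ is a translate of
the chosen inversion. The push removes from $\tilde h(A)$ a strip containing
$\tilde h(A)\cap B$, so $(A,B)$ ceases to be an inversion. Thus $m$ drops by
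one, contrary to the choice of $h$.

Therefore $m(h)=0$, which means that $h$ separates every pair of $\cP$.
\end{proof}

\section{Passing to the limit}\label{s.end}

\begin{proof}[Proof of Theorem~\ref{t.precise}]
Write the countable families $\cA$ and $\cB$ as increasing unions of finite
families, and apply Proposition~\ref{p.finite} to these in turn, starting from
$f$. The concatenation of the moves is a path $(g_t)_{t\in[0,\infty)}$ in $G$,
with $g_0=f$, such that
\begin{equation}\label{e.eventually}
\text{each pair is separated by $g_t$ for all large enough $t$.}
\end{equation}
We show that $g_t$ tends to the identity, first on $M$ and then on $S$.

\medskip
\noindent\emph{Convergence on $M$.}
Let $z\in\bbH^2$ and let $U$ be a neighbourhood of $z$. By compactness, it is
enough to find a neighbourhood $V$ of $z$ such that $\tilde g_t(V)\subset U$ for
all large $t$.

The parameters of $\cB$ are dense. So $z$ is interior to a polygon $Q\subset U$
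whose sides are carried by lifts $\ell_1,\dots,\ell_k$ of leaves of $\cB$, none
of which passes through $z$. (Take a small rectangle, or a small right-angled
hexagon if $z$ is a cone point of angle $3\pi$.) Let $B_i$ be the half-plane
bounded by $\ell_i$ that does not contain $z$, and let
\[
W_j=\bbH^2\setminus(B_1\cup\dots\cup B_j),\qquad 0\le j\le k .
\]
These open sets are connected, by induction on $j$. Indeed $\ell_{j+1}$ crosses
each earlier line at most once, so $\ell_{j+1}\cap W_j$ is empty or is a single
open arc. In the first case $W_{j+1}=W_j$. In the second, the arc cuts $W_j$
into two components, one on each side of $\ell_{j+1}$, and $W_{j+1}$ is one of
them. Since $W_k$ contains $z$ and avoids $\partial Q$, we get $W_k\subset Q$.

The parameters of $\cA$ are dense as well. A leaf of $\cA$ that runs parallel
and close enough to $\pi(\ell_i)$, on the appropriate side, has a lift that
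separates $z$ from $\ell_i$. This lift bounds a half-plane $A_i$, with $z$ in
its interior, such that $(A_i,B_i)$ lies over a pair. Put
$V=A_1\cap\dots\cap A_k$. By~\eqref{e.eventually}, for all large $t$,
\[
\tilde g_t(V)\subset W_k\subset Q\subset U .
\]

\medskip
\noindent\emph{Convergence on $S$.}
We now return to the original surface $S$ and the original set $F$. Each $g_t$
agrees with $f$ outside a compact subset of $S\setminus F$, which can be chosen
locally independent of $t$. So $(g_t)$ extends to a path in $\homeo(S,F)$. Let
$x\in E_0$, and let $D\subset\inte(D')$ be small closed disc neighbourhoods of
$x$ containing no other point of $E_0$. For large $t$ we have
$g_t(\partial D)\subset\inte(D')$. The connected set $S\setminus\inte(D')$ then
avoids the boundary of $g_t(D)$, and it contains the other points of $E_0$,
which are not in $g_t(D)$. Hence $g_t(D)\subset D'$.

Thus $g_t$ tends to the identity in $\homeo(S)$. The maps $f\circ g_t^{-1}$ have
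compact support in $S\setminus F$, start at the identity, and tend to $f$.
Reparametrizing $[0,\infty]$ by $[0,1]$ gives the required isotopy.
\end{proof}

\appendix

\section{Standard facts on curves}

The three lemmas below are classical; see~\cite{epstein}
and~\cite[Chapter~1]{farb-margalit}. In the first two, the ambient surface is
any complete hyperbolic surface.

\begin{lemm}\label{l.endpoints}
A lift of an essential simple closed curve is a properly embedded line with two
distinct endpoints at infinity. Only finitely many lifts of the curve have given
endpoints. If two lifts of essential simple closed curves have exactly one
common point, and cross there, then their endpoints are linked.
\end{lemm}

\begin{proof}
The curve is neither contractible nor homotopic into a cusp. So the stabilizer
of a lift translates along a geodesic axis, and the lift is at finite Hausdorff
distance from this axis. The distance is the same for all lifts, so those with a
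given axis meet a fixed compact set and are finite in number. If two lifts share
an endpoint, the discreteness of the deck group implies that some non-trivial
deck transformation preserves both, and they cannot have exactly one common
point. Hence two lifts that cross exactly once have four distinct endpoints, and
the two ends of one lie on different sides of the other.
\end{proof}

\begin{lemm}[Bigon criterion]\label{l.criterion}
Let $\gamma$ and $\beta$ be transverse, two-sided, essential simple closed
curves which meet. If $\gamma$ is homotopic to a simple closed curve disjoint
from $\beta$, then there is a bigon between $\gamma$ and $\beta$.
\end{lemm}

\begin{proof}
Homotopic curves have lifts with the same endpoints, so no lift of $\gamma$ is
linked with a lift of $\beta$. Two such lifts that cross must therefore cross
twice, and form a bigon. Inside it, take a minimal bigon $D$ between lifts of
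$\gamma$ and $\beta$. An arc of a lift of one curve in $\inte(D)$ would have
both ends on the side lying over the other curve, and would cut off a smaller
bigon. So $D$ is a face, with two edges, of the preimage of $\gamma\cup\beta$.

A non-trivial deck transformation cannot preserve $D$ or one of its sides, by
Brouwer's fixed point theorem, and it cannot send one side to the other. Suppose
that it sends one corner to the other. Then it preserves the two lifts that
carry the sides, with their directions and, the curves being two-sided, their
coorientations. This is impossible because the two crossings have opposite
signs. So $D$ projects injectively.
\end{proof}

\begin{lemm}[General position]\label{l.general-position}
In a piecewise linear surface, let $X$ be a topologically embedded finite graph,
$Y$ a finite polygonal graph, and $U$ an open set such that $X\cap Y\cap U$ is
compact. One can move $X$ by an arbitrarily small isotopy with compact support
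in $U$, so that $X\cap Y\cap U$ becomes a finite set of crossings, none of which
is a vertex of $X$ or $Y$.
\end{lemm}

\begin{proof}
Subdivide $X$ so that the edges meeting $Y\cap U$ are short and contained in
$U$. Both graphs are nowhere dense, so small pushes near finitely many points
ensure that $X\cap Y\cap U$ contains no vertex. By the Schoenflies theorem, each
edge $e$ meeting $Y\cap U$ is a diameter of a small closed disc in $U$ that
meets $X$ only along $e$, and these discs can be given disjoint interiors.
Choose another diameter which agrees with $e$ near its ends, away from $Y$, and
which is elsewhere polygonal and in general position with respect to $Y$. The
Schoenflies theorem and Alexander's trick give an isotopy, supported in the
disc, that carries $e$ onto it.
\end{proof}

\end{document}
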